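# Primordial non-Gaussianity from Galilean Genesis followed through its exit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of Galilean Genesis that avoid strong coupling and have a red scalar tilt have been reported to overproduce non-Gaussianity. That result refers to a time at which the curvature perturbation is still growing. We derive the long-wavelength bispectrum of a growing mode for an arbitrary history, including time-dependent propagation speeds. It consists of three shapes and obeys a sum rule, which shows that the enhancement can be transient. We then construct single-field genesis solutions that are geodesically complete, free of ghost and gradient instabilities, weakly coupled at every order of tree-level power counting, and end in general relativity. They give the observed scalar amplitude and tilt with negligible tensor modes, and need neither inflation nor a spectator field. An explicit example has $-4.2<f_{\rm NL}<2.5$ for every triangle shape.

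## I. Introduction

Inflation accounts for the observed primordial fluctuations but leaves the initial singularity unresolved. In Galilean Genesis [1], the universe instead emerges from Minkowski spacetime. In generalized versions, a mode of the curvature perturbation that grows outside the horizon can have a nearly scale-invariant spectrum [2–4].

Two theoretical difficulties are well known. Complete solutions of the Horndeski theory generically develop gradient instabilities [5], which beyond-Horndeski terms can remove [6,7]. The perturbations may also become strongly coupled in the far past [8,9]. Akama and Hirano [10] identified the models in the frameworks of Refs. [3,4] that have constant propagation speeds, a red tilt and no strong coupling at cubic order, allowing for beyond-Horndeski terms after genesis. They found $|f_{\rm NL}|\sim|Ht|^{-1}\gg1$ and concluded that these models are excluded. This is still the quoted status of the class [11]. Whether the models remain weakly coupled beyond cubic order was left open [10,12].

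Other constructions obtain the red tilt from a spectator field [12] or from a later stage of inflation [13]. The model of Ref. [14] has a stable exit and a scale-invariant spectrum, but was analyzed at linear order. A recent genesis in minimally modified gravity [15] has a red spectrum and controlled cubic couplings in the far past, but does not include an exit. To our knowledge, no complete genesis model has been shown to produce a red and nearly Gaussian spectrum from its own adiabatic mode while staying weakly coupled.

Here we construct such models throughout the parameter interval excluded in Ref. [10]. We confirm the enhanced terms found there. They are, however, proportional to a ratio that decreases with time, so the observable bispectrum is fixed only when the curvature perturbation stops growing. The importance of the transition for non-Gaussianity was stressed for the matter bounce in Ref. [16]. We take from Ref. [10] the idea of removing the most dangerous cubic couplings, and extend it to all orders.

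Section II introduces the theory and its solution. Section III treats stability and the power spectra, and Sec. IV treats strong coupling. In Sec. V we derive the bispectrum, first for a general history and then for our solution. Section VI is a summary.

## II. Framework

### A. Lagrangian

We use the unitary gauge $\phi=\phi(t)$ and the metric

$$ds^2=-N^2dt^2+g_{ij}(dx^i+N^idt)(dx^j+N^jdt).$$

Let $V=\sqrt{\det g_{ij}}$, let $R$ be the curvature of $g_{ij}$, and let $E_{ij}=(\dot g_{ij}-\nabla_iN_j-\nabla_jN_i)/2$. Consider

$$\mathcal L=V\left[\frac G2\left(\hat E_{ij}\hat E^{ij}-\hat E^2\right)+\frac F2R+W\right],\qquad \hat E_{ij}=E_{ij}-Ug_{ij},\tag{1}$$

where $G,F,U,W$ depend on $t$ and $N$. This is the quartic beyond-Horndeski (GLPV) theory, which propagates one scalar and two tensor modes [17,18]. Its usual coefficients are

$$A_2=\frac{W-3GU^2}{N},\quad A_3=2GU,\quad A_4=-\frac{NG}{2},\quad B_4=\frac{F}{2N}.\tag{2}$$

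It is a Horndeski theory when $\partial_NF=NG$.

We choose

$$G=\mathcal G_TN^{-\theta},\quad F=\mathcal G_T(1+bn),\quad U=H+un,\quad W=DN^{-\theta}n^2(1+\omega n),\tag{3}$$

where $n:=\int_1^N\tilde N^{1-\theta}d\tilde N$. The quantities $\mathcal G_T>0$, $D>0$, $H$, $u$, $b$, $\theta$ and $\omega$ are functions of $t$. The Horndeski condition is $b=1$. The cubic couplings called $\Gamma$ and $\mu$ in Ref. [10] are $\Gamma=\theta\mathcal G_T$ and $\mu=0$. For $\theta=0$, $G$ is independent of the lapse to all orders.

Write the momentum conjugate to $g_{ij}$ as $\pi^{ij}=V(s^{ij}+Pg^{ij})/2$, with $s^{ij}$ traceless. Then $P=-2G\hat E/3$, and $s_{ij}$ is the traceless part of $G\hat E_{ij}$. The Hamiltonian density is $Vh$, with

$$h=\frac{2s_{ij}s^{ij}-3P^2}{4G}+3UP-W-\frac F2R.\tag{4}$$

The constraints are

$$\partial_Nh=0,\qquad \nabla_js^j{}_i+\partial_iP=0.\tag{5}$$

On a flat FLRW background the remaining equations are $\dot V/V=\partial_Ph$ and $\dot P=-h$. Since $W=\partial_NW=0$ at $N=1$, they have the exact solution

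$$N=1,\qquad P=0,\qquad \dot a/a=H.$$

### B. Genesis solution

As in Refs. [5–7], we reconstruct the Lagrangian from the desired history. We measure time and length in a unit $\tau$ and take the factor $\mathcal M^2:=(M_{\rm Pl}\tau)^2$ out of the action. A prime denotes a derivative with respect to conformal time $\eta$.

Choose $0.9\le n_S\le1$, and set

$$m=4-n_S,\qquad \frac m3<\gamma<\frac{m+2}{4},\qquad \beta=\frac{m+1}{2}-2\gamma.\tag{6}$$

The inequalities are equivalent to $2\beta+\gamma<1$ and $\beta>-1/2$. The second is the isotropization condition of Ref. [4]. For $n_S=1$ they give $-1/2<\beta<0$, the interval singled out in Ref. [10]. They also imply $1<\gamma<3/2$ and $2\gamma<m+1$.

Let $\chi(\eta)$ be smooth and even, with $0\le\chi\le1$, $\chi=1$ for $|\eta|\le1$, $\chi=0$ for $|\eta|\ge2$, and $\int\chi\,d\eta=3$. For positive constants $C_S$ and $C_T$, define

$$\frac1{z_S^2}=C_S\eta^2\chi+\frac{1-\chi}{2|\eta|^{p_S}},\qquad \frac1{z_T^2}=C_T\chi+\frac{1-\chi}{|\eta|^{p_T}}.\tag{7}$$

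Here $(p_S,p_T)=(m+1,2\gamma)$ for $\eta<0$ and $(p_S,p_T)=(2,2)$ for $\eta>0$. Define $\xi$ by

$$\xi'=z_S^2+z_T^2,\qquad \xi=\eta^3\quad(\eta\ge2),\tag{8}$$

continued through $\eta=0$ so that $\xi+1/(C_S\eta)$ is smooth there. Since $\xi\to-\infty$ in the past, there is an $\eta_0\le-2$ such that $\xi<0$ for all $\eta\le\eta_0$.

Next take any smooth functions $a$, $u$ and $\theta$ with the following properties.

- $a=1+|\eta|^{-2(\beta+\gamma)}$ for $\eta\le-2$, $a=\eta$ for $\eta\ge2$, and $a'>0$ everywhere.
- $u=z_T^2/(a\xi)$ for $\eta\le\eta_0$ and for $\eta\ge2$, and the only zero of $u$ is a simple one at $\eta=0$.
- $\theta=0$ for $\eta\le2$, $\theta=1$ for $\eta\ge3$, and $0\le\theta\le1$.

The Lagrangian is completed by

$$H=\frac{a'}{a^2},\quad \mathcal G_T=\frac{z_T^2}{a^2},\quad b=\frac{au\xi}{z_T^2},\quad D=\frac{u^2z_S^2}{a^2},\quad\omega=0.\tag{9}$$

The zero of $u$ cancels the poles of $\xi$ and $z_S^2$. All coefficients in Eq. (3) are therefore smooth, and $\mathcal G_T$ and $D$ are positive at all times.

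Beyond-Horndeski terms are present only for $\eta_0<\eta<2$. In the far past $a\to1$ and $H\propto(-t)^{-1-2(\beta+\gamma)}$, and the theory approaches the genesis framework of Ref. [4]. For $\eta\ge3$ it is exactly general relativity with a canonical scalar and $a\propto t^{1/2}$. Both identifications are checked in Appendix A.

The universe expands at all times, but only by a factor of two before $\eta=2$. It is geodesically complete because $a>1$ and $t$ covers the real line. The graviton affine parameter $\int z_T^2d\eta$ also diverges at both ends.

### C. Reduced Hamiltonian

Write $g_{ij}=a^2e^{2\zeta}(e^h)_{ij}$, with $h_{ij}$ transverse and traceless. Following York [19], we use the volume element and $P$ as a canonical pair, and define

$$v=\frac{e^{3\zeta}-1}{3},\qquad \Pi=3a^3P,\qquad S^i{}_j=Vs^i{}_j,\qquad \hat R=a^2R.$$

Since $P\dot V=\Pi\dot v+3HPV$, the variable $\Pi$ is conjugate to $v$, and the term $3HP$ in Eq. (4) drops out of the action. The momentum constraint becomes

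$$\hat\nabla_jS^j{}_i=-\tfrac13e^{3\zeta}\partial_i\Pi,\tag{10}$$

where $\hat\nabla$ belongs to the metric $e^h$. Solved order by order, it expresses $S^i{}_j$ linearly in $\Pi$ and the tensor momentum. The coefficients are power series in $v$ and $h_{ij}$. Their kernels are independent of time and homogeneous of degree zero in the wavenumbers.

The first-order lapse equation gives

$$n=\frac{3uP-b\mathcal G_TR/2}{2D}=\kappa\left(\Pi-\tfrac12\xi\hat R\right),\qquad \kappa:=\frac{u}{2a^3D}.$$

This suffices for the cubic Hamiltonian. It is exact when $\theta=\omega=0$, because Eq. (4) is then quadratic in $n$. Substituting it, we find the Hamiltonian for conformal time:

$$\mathcal H=\int d^3x\left[\frac{e^{3\zeta}}{4z_S^2}\left(\Pi-\tfrac12\xi\hat R\right)^2+\frac{\mathcal K}{4z_T^2}-\frac{z_T^2}{2}e^{3\zeta}\hat R\right]+\mathcal H_\theta,\tag{11}$$

$$\mathcal K=2e^{-3\zeta}S^i{}_jS^j{}_i-\tfrac13e^{3\zeta}\Pi^2.\tag{12}$$

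The term $\mathcal H_\theta$ vanishes identically for $\theta=\omega=0$. Otherwise, up to quartic terms,

$$\mathcal H_\theta=\int d^3x\,\kappa\left(\Pi-\tfrac12\xi\hat R\right)\left[\frac{\theta\,\mathcal K}{4z_T^2}+\frac{\theta-\omega}{4z_S^2}\left(\Pi-\tfrac12\xi\hat R\right)^2\right].\tag{13}$$

Because $D$ and $\mathcal G_T$ never vanish, the coefficients of $\mathcal H$ are smooth in $\eta$ at every order, including at $\eta=0$.

We will need $\mathcal K$ in the scalar sector. With $\Psi=\partial^{-2}\Pi$, Eq. (10) gives

$$S^{(1)}_{ij}=-\tfrac12\left(\partial_i\partial_j\Psi-\tfrac13\delta_{ij}\Pi\right),\qquad \partial_jS^{(2)}_{ij}=-v\,\partial_i\Pi.$$

One integration by parts gives $\int S^{(1)}_{ij}S^{(2)}_{ij}=-\frac12\int v\,\partial_i\Pi\,\partial_i\Psi$. Hence

$$\mathcal K^{(2)}=\tfrac12\left[(\partial_i\partial_j\Psi)^2-\Pi^2\right],\qquad \int\mathcal K^{(3)}=-\frac12\int v\left[\Pi^2+3(\partial_i\partial_j\Psi)^2+4\,\partial_i\Pi\,\partial_i\Psi\right].\tag{14}$$

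The spatial integral of $\mathcal K^{(2)}$ vanishes.

## III. Primordial power spectra

For scalar perturbations $\hat R=-e^{-2\zeta}[4\partial^2\zeta+2(\partial\zeta)^2]$. The quadratic Hamiltonian of a Fourier mode is therefore

$$\mathcal H^{(2)}=\frac{(\Pi-2\xi k^2v)^2}{4z_S^2}-z_T^2k^2v^2.\tag{15}$$

Eliminating $\Pi$ produces the gradient coefficient $\xi'-z_T^2=z_S^2$. Including the tensor modes, we obtain

$$S^{(2)}=\mathcal M^2\int d\eta\,d^3x\left\{z_S^2\left[\zeta'^2-(\partial\zeta)^2\right]+\frac{z_T^2}{8}\left[h_{ij}'^2-(\partial h_{ij})^2\right]\right\}.\tag{16}$$

In the usual notation, $\mathcal G_S=\mathcal F_S=z_S^2/a^2$ and $\mathcal G_T=\mathcal F_T=z_T^2/a^2$. There is no ghost or gradient instability, and both propagation speeds equal one.

The pole of $z_S^2$ at $\eta=0$ is the regular "gamma-crossing" of Ref. [20]. To see this directly, use the canonical pair $\tilde v=\Pi/(2k^2)$, $\tilde p=\Pi/\xi-2k^2v$ near $\eta=0$. The Hamiltonian becomes

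$$\left(\frac{\xi^2}{4z_S^2}-\frac{z_T^2}{4k^2}\right)\tilde p^2+\frac{z_T^2}{\xi}\tilde v\tilde p+\frac{z_S^2}{\xi^2}k^2\tilde v^2.$$

Its coefficients are smooth, and $\xi^2/z_S^2\to1/C_S$. At large $k$ it is positive and has frequency $k$.

Now define

$$I_S(\eta)=\int_{-\infty}^\eta\frac{d\tilde\eta}{2z_S^2},\qquad I_T(\eta)=\int_{-\infty}^\eta\frac{d\tilde\eta}{2z_T^2},\qquad \rho=\frac{\bar I_T}{\bar I_S}.\tag{17}$$

A bar denotes the value at the time $\eta_f$ at which correlators are evaluated. For our solution we take $k\to0$ first and then $\eta_f\to\infty$. This describes modes that are outside the horizon well after the exit.

For $\eta\le-2$, the vacuum mode functions are exactly

$$\zeta_k=\frac{\sqrt\pi}{4\mathcal M}|\eta|^{-m/2}H^{(1)}_{m/2}(k|\eta|),\qquad h_k=\frac{\sqrt\pi}{\mathcal M}|\eta|^{-m_T/2}H^{(1)}_{m_T/2}(k|\eta|),\tag{18}$$

where $m_T=2\gamma-1$. They leave the horizon at $|\eta|=1/k$, when $H|t|\sim k^{2(\beta+\gamma)}\ll1$. Their momenta are then conserved at leading order in $k$, so $\zeta_k\propto I_S$ and $h_k\propto I_T$ through the exit.

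In the past, $I_S=|\eta|^{-m}/(4m)$ and $I_T=|\eta|^{-m_T}/(2m_T)$. Matching to Eq. (18) and restoring $\tau$ gives

$$\mathcal P_\zeta=\frac{2^{m+1}\Gamma_E(1+m/2)^2}{\pi^3}\,\frac{\bar I_S^2}{\mathcal M^2}\,(k\tau)^{n_S-1},\tag{19}$$

$$r=2^{3+m_T-m}\left[\frac{\Gamma_E(1+m_T/2)}{\Gamma_E(1+m/2)}\right]^2\rho^2\,(k\tau)^{2(\beta+\gamma)},\tag{20}$$

where $\Gamma_E$ is Euler's gamma function. The tensor tilt is $n_T=4-2\gamma$.

Take $n_S=0.965$, $\gamma=6/5$, and $C_S,C_T$ of order one. If the radiation-like expansion continues into the hot big bang, the CMB pivot scale has $k\tau\sim10^{-24}$. The observed amplitude [21] then requires $\mathcal M\sim10^5$, and $r\sim10^{-39}$.

## IV. Strong coupling

We use the criterion of Refs. [8–10]: the strong coupling scale of every vertex must lie far above the rate at which the background changes. Equivalently, each vertex must be small when evaluated on vacuum fluctuations with that frequency and wavenumber. An all-order analysis of this kind was made in Ref. [9] for a model with a blue spectrum. Here it follows from the exact Hamiltonian (11).

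Consider first $\eta\le-2$, where the rate is $1/|\eta|$. The fluctuations at this scale are

$$v\sim\epsilon_S:=\frac1{\mathcal Mz_S|\eta|},\qquad h_{ij}\sim\epsilon_T:=\frac1{\mathcal Mz_T|\eta|}.$$

Their momenta are of order $z_S^2\epsilon_S/|\eta|$ and $z_T^2\epsilon_T/|\eta|$. The strength of a vertex is $\mathcal M^2\eta^4$ times its contribution to the Hamiltonian density. Define

$$\epsilon:=\frac{\epsilon_T^3}{\epsilon_S^2}=\frac{2}{\mathcal M}|\eta|^{2\beta+\gamma-1}.\tag{21}$$

Since $z_S\ge z_T$, we have $\epsilon_S\le\epsilon_T\le\epsilon_T^2/\epsilon_S\le\epsilon$. We now bound the vertices with $l\ge3$ legs, scalar or tensor, that come from each term of Eq. (11).

1. For the first term, put $Z=\mathcal M\eta^2(\Pi-\xi\hat R/2)/z_S$. Equation (8) gives $\xi=O(z_S^2|\eta|)$, and $\hat R$ has no term linear in $h_{ij}$. The linear part of $Z$ is therefore $O(1)$. Its part of order $j\ge2$ is $O(\epsilon_T^j/\epsilon_S)=O(\epsilon^{j-1})$. Hence the order-$l$ part of $e^{3\zeta}Z^2$ is $O(\epsilon^{l-2})$.

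2. The second term is quadratic in the momenta, with time-independent kernels of degree zero. Two factors of $\Pi$ give the largest contribution, which is $O[(\epsilon_T/\epsilon_S)^2\epsilon_T^{l-2}]=O(\epsilon^{l-2})$.

3. The third term has two derivatives and no momenta. It contributes $O(\epsilon_T^{l-2})$.

Every vertex with $l$ legs thus has strength $O(\epsilon^{l-2})$. By Eq. (6), $\epsilon\le2/\mathcal M$, and $\epsilon$ tends to zero in the far past.

On the compact interval $-2\le\eta\le3$, all coefficients of $\mathcal H$ are smooth and independent of $\mathcal M$. The fields and momenta are $O(1/\mathcal M)$, so the strength is $O(\mathcal M^{2-l})$. For $\eta\ge3$ the solution is a scaling solution of general relativity, and the strength is $O[(\mathcal M\eta^2)^{2-l}]$.

At each order, the vertices are therefore $O(\mathcal M^{2-l})$ uniformly over the whole history, and they vanish at both ends. This answers the question of Refs. [10,12] affirmatively for the present models.

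## V. Primordial non-Gaussianity

### A. General history

In this subsection we allow any Horndeski or GLPV theory in which the lapse equation can be solved for $N$. The background and the propagation speeds may have any time dependence, and we set $z_S^2=a^2\mathcal G_S$ and $z_T^2=a^2\mathcal G_T$. We assume that the growing mode dominates, that $|\zeta_k|^2\propto k^{-m}$, and that the integrals below converge in the past. We work at zeroth order in $k$, keeping nonlocal operators of degree zero. For the solution of Sec. II, Appendix B shows that this gives the full tree-level bispectrum as $k\to0$.

A time reparametrization and a total derivative $\partial_t[f(t)V]$ set $N=1$ and $P=0$ on the background. After eliminating $N$ and dropping the spatial curvature, $h$ is a rotationally invariant function of $P$ and $s_{ij}$:

$$h=3HP+\frac{2\,{\rm tr}\,s^2-3P^2}{4\mathcal G_T}+\frac{9P^2}{4\mathcal G_S}+\alpha_1P^3+\alpha_2P\,{\rm tr}\,s^2+\alpha_3\,{\rm tr}\,s^3+\cdots.\tag{22}$$

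The quadratic terms are fixed by the kinetic coefficients, as in Eq. (11). The $\alpha_i(t)$ depend on the model.

Let $\vartheta_i$ be the angle opposite $k_i$ in the triangle of wavevectors. Define

$$\mathcal S_1=\sum_i\cos^2\vartheta_i-1=-2\prod_i\cos\vartheta_i,\qquad T_1=1+3\cos^2\vartheta_1+2\,\mathbf k_2\!\cdot\!\mathbf k_3\left(\frac1{k_2^2}+\frac1{k_3^2}\right),\tag{23}$$

and define $T_2,T_3$ cyclically. Momentum conservation gives $\sum_iT_i=3\mathcal S_1$.

On the first-order solution of Eq. (10), the last three terms of Eq. (22) have symmetrized kernels proportional to $1$, $\mathcal S_1$ and $3\mathcal S_1-2$. The other cubic terms follow from $e^{3\zeta}=1+3v$ and Eq. (14). Together they give

$$\mathcal H^{(3)}d\eta=\int_{\mathbf k_1+\mathbf k_2+\mathbf k_3=0}\left[\tfrac12\,dw_1\,v_1\Pi_2\Pi_3+\tfrac16\left(d\Lambda_0+\mathcal S_1\,d\Lambda_1\right)\Pi_1\Pi_2\Pi_3\right],\tag{24}$$

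where $dw_i=3\,dI_S-\frac12T_i\,dI_T$. The functions $\Lambda_0$ and $\Lambda_1$ contain the $\alpha_i$ and vanish in the far past. For the Lagrangian (3), Eqs. (13) and (14) give

$$d\Lambda_0=\kappa\left[3(\theta-\omega)\,dI_S-\theta\,dI_T\right],\qquad d\Lambda_1=\tfrac12\kappa\theta\,dI_T.\tag{25}$$

The linear growing mode has constant $\Pi$ and $v=I_S\Pi$. The free Poisson brackets are $\{v(\eta_f),\Pi(\eta)\}=1$ and $\{v(\eta_f),v(\eta)\}=I_S-\bar I_S$. The second-order solution is then

$$v^{(2)}_{-\mathbf k_1}(\eta_f)=\int d\eta\,\{v_{-\mathbf k_1}(\eta_f),\mathcal H^{(3)}\}=\frac12\int_{\mathbf k_2+\mathbf k_3=-\mathbf k_1}K_1\Pi_2\Pi_3,$$

with

$$\begin{aligned}K_1&=\int\left[I_S(dw_2+dw_3)+(I_S-\bar I_S)\,dw_1\right]+\bar\Lambda_0+\bar\Lambda_1\mathcal S_1\\&=\tfrac32\bar I_S^2+\bar\Lambda_0+\left(\bar\Lambda_1-\tfrac32\int I_S\,dI_T\right)\mathcal S_1+\tfrac12\bar I_S\bar I_TT_1.\end{aligned}\tag{26}$$

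Since $\zeta=v-\frac32v^2+\cdots$, the bispectrum is

$$B=\sum_{\rm cyc}\left(\frac{K_1}{\bar I_S^2}-3\right)|\zeta_{k_2}|^2|\zeta_{k_3}|^2=:\frac65f_{\rm NL}\sum_{\rm cyc}|\zeta_{k_2}|^2|\zeta_{k_3}|^2.$$

For $n_S=1$ this definition of $f_{\rm NL}$ agrees with that of Ref. [10]. We obtain

$$\boxed{\,f_{\rm NL}=f_0+f_1\,\mathcal S_1+\frac5{12}\,\rho\,\mathcal S_2\,}\tag{27}$$

where

$$\mathcal S_2=\frac{\sum_ik_i^mT_i}{\sum_ik_i^m},\qquad f_0=-\frac54+\frac{5\bar\Lambda_0}{6\bar I_S^2},\qquad f_1=\frac{5}{6\bar I_S^2}\left(\bar\Lambda_1-\frac32\int I_S\,dI_T\right).\tag{28}$$

Both shapes are bounded. The product form in Eq. (23) gives $-1/4\le\mathcal S_1\le2$. For the second shape, put $q_i=k_i^m/\sum_jk_j^m$ and collect the terms of Eq. (23) by denominator:

$$\mathcal S_2=-1+3\sum_iq_i\cos^2\vartheta_i+\sum_{\rm cyc}\frac{(q_2-q_3)(k_2^2-k_3^2)}{k_1^2}.\tag{29}$$

Each term in the last sum is nonnegative. It is at most $m(q_2+q_3)$, by $k_1\ge|k_2-k_3|$ and $\tanh mx\le m\tanh x$ for $m\ge1$, $x\ge0$. Thus

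$$-\tfrac14\le\mathcal S_1\le2,\qquad -1\le\mathcal S_2\le2m+2.\tag{30}$$

The values in the three standard configurations are as follows.

| Configuration | $\mathcal S_1$ | $\mathcal S_2$ |
|---|---|---|
| local, $k_1\ll k_2=k_3$ | $0$ | $0$ |
| equilateral, $k_1=k_2=k_3$ | $-1/4$ | $-1/4$ |
| folded, $k_1=2k_2=2k_3$ | $2$ | $2+6(2^m-1)/(2^m+2)$ |

Eliminating $f_0$ and $f_1$ gives a sum rule that contains no cubic coupling:

$$\boxed{\,f_{\rm NL}^{\rm fold}+8f_{\rm NL}^{\rm equil}-9f_{\rm NL}^{\rm local}=\frac52\,\frac{2^m-1}{2^m+2}\,\rho\,}\tag{31}$$

For $n_S=1$ the right-hand side is $7\rho/4$, so at least one of the three parameters has magnitude $7\rho/72$ or more. By Eq. (17),

$$\rho=\frac1{\bar I_S}\int\frac{\mathcal G_S}{\mathcal G_T}\,dI_S.$$

Thus $\rho$ is the average of $\mathcal G_S/\mathcal G_T$ weighted by the growth of $\zeta$. If the growth ends while $\mathcal G_S\gg\mathcal G_T$, no choice of cubic couplings or time-dependent speeds can make the bispectrum small. This extends the obstruction of Ref. [10] and identifies the condition on which it rests.

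### B. Comparison with earlier results

Take $n_S=1$ and $\Gamma=\mu=0$, and evaluate Eq. (27) inside the power-law genesis phase. There $I_S\propto|\eta|^{-3}$, $I_T\propto|\eta|^{\beta-1}$ and $\Lambda_1=0$. With $g=\mathcal G_S/\mathcal G_T$ at the evaluation time, we have $\rho=3g/(1-\beta)$ and $f_1=-15g/[4(4-\beta)]$. Therefore

$$f^{\rm equil}_{\rm NL}-f^{\rm local}_{\rm NL}=-\frac{5(1+2\beta)\,g}{16(4-\beta)(1-\beta)},\qquad f^{\rm fold}_{\rm NL}-f^{\rm local}_{\rm NL}=\frac{(94-\beta)\,g}{4(4-\beta)(1-\beta)}.\tag{32}$$

These are exactly the enhanced terms of Ref. [10]. Since $g\propto|\eta|^{2(\beta+\gamma)}$, they decrease as genesis proceeds.

For a canonical scalar in a matter-like contraction, $\theta=1$, $\omega=0$, $\rho=3/2$ and $\kappa=-3I_S/2$. Equation (27) gives $-35/16$, $-255/128$ and $-9/8$ in the three configurations, in agreement with Ref. [22] at $c_s=1$. For $c_s\ne1$ the shift used there omits the factor $c_s^{-2}$ contained in $\mathcal G_S/\mathcal G_T$, so we do not compare that case.

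For ultra-slow-roll inflation, $\theta=1$, $\omega=0$, $\kappa=3I_S$ and $\rho\to0$. We recover $f_{\rm NL}=5/2$ [23].

### C. Genesis solution

In the solution of Sec. II, $\theta$ is nonzero only for $\eta>2$. There $dI_T=2\,dI_S$ and $\kappa=1/(4\eta)=\bar I_S-I_S$. Equation (25) gives $\bar\Lambda_0=\bar\Lambda_1=\delta\,\bar I_S^2$, where

$$0\le\delta:=\frac1{\bar I_S^2}\int_{\eta>2}\theta\,(\bar I_S-I_S)\,dI_S\le\frac{1}{128\,\bar I_S^2}.$$

Since $I_S$ increases, we may write $\int I_S\,dI_T=\sigma\bar I_S\bar I_T$ with $0<\sigma<1$. The final bispectrum is

$$f_{\rm NL}=-\frac54+\frac56\,\delta\,(1+\mathcal S_1)+\frac5{12}\,\rho\,(\mathcal S_2-3\sigma\mathcal S_1).\tag{33}$$

The integrals can be bounded directly. The conditions $0\le\chi\le1$ and $\int\chi\,d\eta=3$ imply $\int\eta^2\chi\,d\eta\ge9/4$, the value for the indicator function of $[-3/2,3/2]$. Using also $p_T\ge2$, Eq. (7) gives

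$$\bar I_S\ge\tfrac98C_S,\qquad \bar I_T\le\tfrac32C_T+1.$$

Choose $C_S=4/3$ and $C_T=1/3$. Then $\rho\le1$ and $\delta\le1/288$. Equation (30) gives $-7\le\mathcal S_2-3\sigma\mathcal S_1\le2m+11/4$. With $m\le3.1$, we conclude that

$$\boxed{\,-4.2<f_{\rm NL}(k_1,k_2,k_3)<2.5\,}\tag{34}$$

This holds for every triangle shape, every parameter set in Eq. (6), and every choice of interpolating functions allowed in Sec. II B. No cubic coupling has been adjusted to cancel another. At fixed shape the correction is $O[(k\tau)^{2\gamma-1}]$, which is negligible on CMB scales.

Planck finds $f_{\rm NL}^{\rm local}=-0.9\pm5.1$ and $f_{\rm NL}^{\rm equil}=-26\pm47$ at 68% confidence [24]. The whole range (34) lies inside both intervals. This is the comparison made in Ref. [10], extended to all triangles. It is not a template fit.

Finally, $\rho>0$ is the only restriction on the coefficients in Eq. (27). The integrals $\bar I_S$ and $\bar I_T$ are increasing affine functions of $C_S$ and $C_T$, so $\rho$ takes every positive value. Let $\varphi\ge0$ be a nonzero smooth function supported in $2<\eta<3$, and make the replacements

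$$\theta\to\theta+c_1\varphi,\qquad \omega\to c_2\varphi.$$

The background and the quadratic action do not change. Since $\kappa>0$ on this interval, Eq. (25) shows that $f_1$ is a nonconstant affine function of $c_1$ and is independent of $c_2$. Likewise $f_0$ is a nonconstant affine function of $c_2$.

Every triple $(f_0,f_1,\rho)$ with $\rho>0$ is therefore realized by a complete and stable genesis. In particular, $\sup|f_{\rm NL}|$ can be made arbitrarily small. The constants in the estimates of Sec. IV depend on these choices.

## VI. Summary

We first obtained the long-wavelength bispectrum of a growing curvature mode for a general history, Eq. (27), and the sum rule (31). The part that cubic couplings cannot remove is set by $\mathcal G_S/\mathcal G_T$ averaged over the growth of $\zeta$. The large value found in Ref. [10] survives if $\zeta$ freezes while this ratio is large, but it need not survive otherwise.

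We then applied this result to genesis solutions that run from Minkowski spacetime to general relativity. They are complete and free of ghost and gradient instabilities, and their vertices are suppressed at all orders and all times. They give the observed scalar amplitude and tilt, negligible tensor modes, and the non-Gaussianity (34). Single-field Galilean Genesis is therefore not excluded by strong coupling and the CMB bispectrum.

The analysis has several limits. It is made at tree level in the adiabatic vacuum, and weak coupling is meant in the power-counting sense of Refs. [8–10]. The Lagrangian is reconstructed, and we have not shown that its form is radiatively stable. As in the models of Ref. [10], the growing mode means that the background is not an attractor, and the effective scale factor $z_T$ of the gravitons decreases during genesis. Loop corrections and the coupling to matter remain to be studied.

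## Appendix A: Early and late forms of the Lagrangian

The framework of Ref. [4] without $G_5$, in the notation of Ref. [10], is

$$\begin{aligned}G_2&=e^{2(\beta+1)\lambda\phi}g_2+8\lambda^2e^{-2(\gamma-1)\lambda\phi}\,Y(Y\partial_Y+\gamma)^2A,\\G_3&=e^{2\beta\lambda\phi}g_3-2\lambda e^{-2\gamma\lambda\phi}(2Y\partial_Y+1)(Y\partial_Y+\gamma)A,\\G_4&=e^{-2\gamma\lambda\phi}\,Y\partial_YA.\end{aligned}$$

Here $g_2$, $g_3$ and $A$ are arbitrary functions of $Y=-e^{-2\lambda\phi}(\partial\phi)^2/2$. Choose $e^{\lambda\phi}=1/(-t)$, so that $Y=Y_0/N^2$.

Substitution into the Horndeski background equations (Appendix A of Ref. [10]) shows that, for every constant $Y$, the function $A$ drops out of both equations when $H\equiv0$. It also drops out of the term linear in $H$ in the Friedmann equation. Up to a total derivative it therefore contributes only to $A_4$ and $B_4=G_4$. The functions $g_3$ and $g_2$ give

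$$A_3=|t|^{-1-2\beta}\tilde a_3(N),\qquad A_2=|t|^{-2-2\beta}\tilde a_2(N),$$

with arbitrary $\tilde a_3$ and $\tilde a_2$.

Our solution has $b=1$ and $\theta=\omega=0$ in the past, and

$$\mathcal G_T\simeq|t|^{2\gamma},\qquad H,\,u\propto|t|^{-1-2(\beta+\gamma)},\qquad D\propto|t|^{-2-2\beta}.$$

Equation (2) then has the form just described, with

$$B_4\simeq\frac{|t|^{2\gamma}}{4}\left(N+\frac1N\right),\qquad A(Y)=\frac12\left(\sqrt{Y/Y_0}-\sqrt{Y_0/Y}\right).$$

The relative corrections are $O(|t|^{-2(\beta+\gamma)})$, the order neglected in Refs. [4,10].

For a canonical scalar in general relativity, with $M_{\rm Pl}=1$, the background equations give $\dot\phi^2=-2\dot H$ and a potential equal to $3H^2+\dot H$. Adding $\partial_t(2HV)$ to its unitary-gauge Lagrangian gives Eq. (1) with

$$G=\frac1N,\qquad F=N,\qquad U=HN,\qquad W=-\dot H\,\frac{(N-1)^2}{N}.$$

For $\eta\ge3$, Eq. (9) gives $\mathcal G_T=b=1$, $u=H=\eta^{-2}$ and $D=2H^2=-\dot H$, while $\theta=1$. Equation (3) therefore coincides with these functions. The potential is exponential.

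## Appendix B: Corrections to the long-wavelength bispectrum

We estimate the full tree-level in-in integral for the solution of Sec. II. Fix $\eta_f\ge3$ and the ratios $k_i/k_j$, and let their common size $k$ tend to zero. Put $L=\max(1,|\eta|)$. We set $\mathcal M=1$, since it cancels from $f_{\rm NL}$.

**After horizon crossing.** The linear equations from Eq. (15) are

$$v'=\frac{\Pi-2\xi k^2v}{2z_S^2},\qquad \Pi'=2\xi k^2v'+2z_T^2k^2v.$$

For $\eta\le-2$ they are solved by $v\propto|\eta|^{-m/2}J_{\mp m/2}(k|\eta|)$, where $m/2$ is not an integer. On $[-2,\eta_f]$ the first-order system has smooth coefficients that are polynomial in $k^2$. Hence on $-1/k\le\eta\le\eta_f$ there are real solutions

$$\begin{aligned}(v,\Pi)_+&=\left(I_S+O(k^2L^{2-m}),\;1+O(k^2L^2)\right),\\(v,\Pi)_0&=\left(1+O(k^2L^2),\;O(k^2L^{m+2})\right).\end{aligned}$$

Their Wronskian is $1+O(k^2)$. The vacuum mode is $\alpha\,(v,\Pi)_++\tilde\alpha\,(v,\Pi)_0$, with $|\alpha|\propto k^{-m/2}$ and $|\tilde\alpha|\propto k^{m/2}$. Since $kL\le1$, the second term lies within the error of the first.

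For $X=v$ or $\Pi$, write $\langle v(\eta_f)X(\eta)\rangle=\Sigma_X+\frac i2\Delta_X$ with $\Sigma_X$ and $\Delta_X$ real. Then

$$\begin{aligned}\Sigma_v&=|\alpha|^2\bar I_S\left[I_S+O(k^2L^{2-m})\right],&\Delta_v&=I_S-\bar I_S+O(k^2L^2),\\\Sigma_\Pi&=|\alpha|^2\bar I_S\left[1+O(k^2L^2)\right],&\Delta_\Pi&=1+O(k^2L^{m+2}).\end{aligned}\tag{B1}$$

In particular,

$$\Sigma_v=O(k^{-m}L^{-m}),\quad \Sigma_\Pi=O(k^{-m}),\quad \Delta_v=O(1),\quad \Delta_\Pi=O(L^m).$$

Each error in Eq. (B1) is smaller than the corresponding bound by a factor $(kL)^2$.

For $\eta\le-2$, the cubic scalar vertices of Eq. (11) have the following coefficients, up to factors that depend only on the shape.

| Legs | Coefficients |
|---|---|
| $v\Pi^2$ | $z_S^{-2}$, $z_T^{-2}$ |
| $v^2\Pi$ | $k^2\xi z_S^{-2}$ |
| $v^3$ | $k^4\xi^2z_S^{-2}$, $k^2z_T^2$ |

We have $\xi=O(L^{m+2})$ and $2\gamma<m+1$. A vertex with $j$ legs $\Pi$ and a factor $k^{2d}$ is therefore

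$$O\!\left[L^{-2\gamma+m(2-j)}(kL)^{2d}\right].\tag{B2}$$

The same bound holds on $[-2,\eta_f]$, including the vertices of $\mathcal H_\theta$, because their coefficients are smooth.

In the in-in integral, each vertex multiplies

$$\sum_{\rm cyc}\Delta_1\Sigma_2\Sigma_3-\tfrac14\Delta_1\Delta_2\Delta_3.$$

The first sum is $O(k^{-2m}L^{m(j-2)})$. Its leading terms, combined with the $d=0$ vertices, give exactly the integrand of Eq. (26). Every other contribution has an extra factor of at most $O(k^2L^2)$. This includes the triple product of commutators, whose extra factor is $(kL)^{2m}$.

Dividing by $|\zeta_k|^4\propto k^{-2m}$, the resulting error in $f_{\rm NL}$ is

$$O\left(k^2\int_{-1/k}^{\eta_f}L^{2-2\gamma}d\eta\right)=O(k^{2\gamma-1}),$$

where we used $\gamma<3/2$. Extending the leading integral from $-1/k$ to $-\infty$ changes it by the same order.

**Before horizon crossing.** For $\eta<-1/k$, the modes are the Hankel functions (18), and the vertices are finite sums of powers of $-\eta$. The vacuum prescription allows the contour to be turned onto the half-line ${\rm Re}\,\eta=-1/k$ on which the modes decay exponentially. Each term is then a convergent integral whose dependence on $k$ is fixed by scaling.

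At $L=1/k$, a leg $v$ scales as $k^{m/2}$ and a leg $\Pi$ as $k^{-m/2}$. By Eq. (B2), each integral is $O(k^{2\gamma-1-m/2})$. The three external modes supply $k^{-3m/2}$. After division by $k^{-2m}$, this region also contributes $O(k^{2\gamma-1})$.

Equation (27) therefore holds for our solution with an error $O[(k\tau)^{2\gamma-1}]$.
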